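# A short proof of the maximum principle on Liouville sectors with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh's main theorem on Liouville sectors says that the interior of a sector with corners carries a tame almost complex structure $J$ and an exhaustion $\psi$, plurisubharmonic near the boundary and near infinity, to which the strong maximum principle applies under cylindrical Lagrangian boundary conditions. We prove this with an explicit logarithmic barrier and one three-term inequality. Separately, we examine the identity $-d\psi\circ J=\lambda$ through which the original argument passes. It cannot in general hold near the whole boundary, but it can always be achieved outside a compact subset of the sector.

## 1. Introduction

Let $(M,\lambda)$ be a Liouville sector, possibly with corners, with symplectic form $\omega=d\lambda$ and Liouville field $Z$. A *cylindrical Lagrangian* is a properly embedded Lagrangian $L\subset M$ that is disjoint from $\partial M$ and tangent to $Z$ outside a compact set. These are the $Z$-invariant-at-infinity Lagrangians of [Oh, §10.2], except that we do not require exactness.

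### Previous results

Ganatra, Pardon and Shende introduced Liouville sectors [GPS1] and sectors with corners [GPS2]. They confine holomorphic curves using a holomorphic projection near $\partial M$ and monotonicity near infinity, and they point out the difficulty of using the maximum principle instead [GPS1, §2.10]. The usual maximum principle is available on the convex completion [GPS1, §2.7], but that is a larger manifold, and it gives no barrier at $\partial M$.

Oh [Oh, Theorem 1.1] states that there is a pair $(\psi,J)$ such that:

1. $\psi$ is an exhaustion, defined near $\partial_\infty M\cup\partial M$ and blowing up there;
2. $J$ is tame on $\operatorname{Int}M$, and $\psi$ is plurisubharmonic;
3. the strong maximum principle applies to $\psi\circ u$ for $J$-holomorphic curves $u$ with boundary on any Lagrangian that is $Z$-invariant at infinity.

His argument occupies §§3–9 of that paper. It uses splittings near the corners, a compatible system of convex corner smoothings, an interpolation of almost complex structures, and a Gray-type deformation. I know of no other proof.

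### What is new

We give a short proof of the following statement, which contains Oh's theorem. Part (3) spells out the strong maximum principle as it is used in [Oh, §12].

**Theorem 1.** *There are a smooth function $\psi$ on $\operatorname{Int}M$, an $\omega$-compatible almost complex structure $J$ on $\operatorname{Int}M$, and a constant $c$ with the following properties.*

1. *All sublevel sets of $\psi$ are compact. In particular, $\psi$ has compact level sets and blows up along $\partial_\infty M\cup\partial M$.*
2. *On $\{\psi\ge c\}$ we have $-d(d\psi\circ J)=\omega$. In particular, $\psi$ is strictly plurisubharmonic there.*
3. *For every cylindrical Lagrangian $L$ there is $c_L\ge c$ such that, at all points of $L\cap\{\psi>c_L\}$, the form $-d\psi\circ J$ equals $\lambda$ and vanishes on $TL$.*

   *If $u:(\Sigma,\partial\Sigma)\to(\operatorname{Int}M,L)$ is $J$-holomorphic, then on $\{\psi\circ u>c_L\}$ the function $\psi\circ u$ is subharmonic and has zero normal derivative along $\partial\Sigma$. If it has a local maximum in this set, at an interior or boundary point, then $u$ is constant near that point.*

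The idea is to write $\psi$ down and then adjust the primitive of $\omega$. If the Liouville field of $\lambda+dh$ increases $\psi$, linear algebra produces $J$ with $-d\psi\circ J=\lambda+dh$. The sector condition gives a *bounded* Hamiltonian that pushes $Z$ out through $\partial M$. Because it is bounded, it can be cut off at negligible cost in a cusp that narrows towards $\partial M$ at infinity. Every cylindrical Lagrangian eventually leaves this cusp.

Oh derives his theorem from the identity $-d\psi\circ J=\lambda$ on a whole neighbourhood of $\partial_\infty M\cup\partial M$, which is also announced in his abstract. Our second result shows that this identity needs a correction, and proves the corrected form.

**Theorem 2.**

*(a) On $M=T^*[0,1]$ there is no pair $(\psi,J)$ such that $\psi$ blows up along $\partial M$ and $-d\psi\circ J=\lambda$ near $\partial M$.*

*(b) For every $M$, with $\psi$ as constructed for Theorem 1, there is an $\omega$-tame $J'$ on $\operatorname{Int}M$ such that $\psi$ is strictly plurisubharmonic outside a compact subset of $\operatorname{Int}M$, and $-d\psi\circ J'=\lambda$ outside a compact subset of $M$.*

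Part (b) gives the boundary maximum principle near $\partial_\infty M$ even for Lagrangians that run into $\partial M$.

Theorem 1 is proved in §3 and does not use Theorem 2. Like Oh, we do not require the projection of [GPS1] to be holomorphic. We do not treat the Hamiltonian-perturbed equations that [Oh] discusses in addition to its Theorem 1.1.

## 2. Conventions

Define $Z$ and $X_f$ by $\iota_Z\omega=\lambda$ and $\iota_{X_f}\omega=df$. Then $X_fg=-X_gf$.

Fix a smooth proper function $s:M\to\mathbb R$, bounded below, such that $\{s\ge0\}$ is a cylindrical end $[0,\infty)\times\partial_\infty M$ with $Z=\partial_s$. We choose the end far enough out that the data below are cylindrical on it.

A function $f$ has *degree $k$* if $Zf=kf$ on $\{s\ge0\}$. We use three elementary facts.

- A function of degree $0$ takes all its values on $\{s\le0\}$.
- A smooth function of degree $k$ on $M$ is $O(e^{ks})$.
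- If $f,g$ have degrees $k,l$, then $X_fg$ has degree $k+l-1$. In this rule $s$ counts as having degree $0$, because $ds$ is $Z$-invariant on the end.

Let $H_1,\dots,H_m$ be the boundary faces. Choose defining functions $R_j:M\to[0,1]$ of degree $0$, so that $H_j=\{R_j=0\}$ and $dR_j\ne0$ along $H_j$. A vector field $V$ is *outward* at $x\in\partial M$ if $VR_j(x)<0$ for every face $H_j$ containing $x$.

The definition of a sector ([GPS1, Definition 2.4], [GPS2, Definitions 9.2 and 9.14]) provides functions $I_i$ of degree $1$ on cylindrical neighbourhoods of the faces $H_i$. The form $dI_i$ is nonzero on the characteristic line of $H_i$ and zero on those of the other faces. The characteristic lines of different faces are $\omega$-orthogonal. Since $X_{R_j}$ spans the characteristic line of $H_j$, we can choose the signs of the $I_i$ so that

$$
X_{I_j}R_j<0\ \text{ on }H_j,\qquad X_{I_i}R_j=X_{R_i}R_j=0\ \text{ on }H_i\cap H_j\quad(i\ne j). \tag{S}
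$$

This is all we use. If the faces are only immersed, take $R_j=1$ outside a collar and read all sums and products over local branches.

We quote two textbook facts.

**(F1)** On a symplectic vector bundle, compatible complex structures exist. One given near a closed set agrees, on a smaller neighbourhood of that set, with a globally defined one. The same holds for tame structures. See [MS, §§2.5–2.6].

**(F2)** Let $g$ be a smooth subharmonic function on a disc or half-disc, attaining its maximum at the centre. In the half-disc case, assume its normal derivative vanishes there. Then $g$ is constant. This is the strong maximum principle together with Hopf's lemma [GT, Lemma 3.4 and Theorem 3.5].

## 3. Proof of Theorem 1

### Step 1. One outward Hamiltonian

**Lemma 3.** *There is a smooth function $I:M\to\mathbb R$ of degree $1$ such that $X_I$ is outward along $\partial M$.*

Without corners, this is the definition of a sector.

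*Proof.* Choose $\epsilon_0>0$ so that each $I_i$ is defined on $\{R_i\le\epsilon_0\}$. For $i\ne j$, consider the functions $X_{I_i}R_j$ and $I_iX_{R_i}R_j$ on $H_j\cap\{R_i\le\epsilon_0\}$. They have degree $0$, and by (S) they vanish where $R_i=0$. So both are bounded in absolute value by $CR_i$ for some constant $C$. Similarly, $X_{I_j}R_j\le-c_0<0$ on $H_j$.

For $0<\epsilon<\epsilon_0$, take a smooth $\beta:[0,1]\to[0,1]$ that equals $1$ near $0$, vanishes on $[\epsilon,1]$, and satisfies $|t\beta'(t)|\le\epsilon$. A slowly varying function of $\log t$ will do. Put $I=\sum_i\beta(R_i)I_i$. On $H_j$,

$$
X_IR_j=X_{I_j}R_j+\sum_{i\ne j}\Big(\beta(R_i)\,X_{I_i}R_j+\beta'(R_i)\,I_iX_{R_i}R_j\Big)\le-c_0+2mC\epsilon .
$$

This is negative for small $\epsilon$. ∎

### Step 2. The barrier

Put

$$
\rho=R_1\cdots R_m,\qquad \psi=s-\log\rho .
$$

An upper bound on $\psi$ bounds $s$ from above and $\rho$ away from $0$. This proves part (1).

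**Lemma 4.** *Let $D\subset M$ be compact, and let $V$ be a smooth vector field on $M$ that is outward along $D\cap\partial M$. Then $V\psi>0$ at all points of $D$ where $\rho>0$ is sufficiently small.*

*Proof.* We have $V\psi=Vs+\sum_j(-VR_j)/R_j$. At a point $x\in D\cap\partial M$, the terms with $R_j(x)=0$ tend to $+\infty$ and the others stay bounded. The claim follows by compactness. ∎

Apply this to $V=X_I$ and $D=\{s\le0\}$. Since $X_I\psi$ and $\rho$ have degree $0$, there is $\delta>0$ such that

$$
X_I\psi>0\quad\text{on all of }\{0<\rho\le\delta\}. \tag{3.1}
$$

### Step 3. The primitive

Let $f=A\arctan I$, where $A>0$. Then $f$ is bounded and $X_f=\frac{A}{1+I^2}X_I$. Fix $A$ so large that $Z+X_f$ is outward along the compact set $\partial M\cap\{s\le0\}$. It is then outward along all of $\partial M$, because $ZR_j=0$ on $\{s\ge0\}$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define

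$$
w=e^{s/2}\rho,\qquad \theta=\lambda+d\big(\chi(w)f\big).
$$

Then $d\theta=\omega$, and $\theta=\lambda$ outside the cusp $\{w\le2\}$. Define $Y$ by $\iota_Y\omega=\theta$.

**Claim.** *$Y\psi>0$ outside a compact subset of $\operatorname{Int}M$.*

*Proof.* We have

$$
Y\psi=Z\psi+\chi(w)\,X_f\psi+f\chi'(w)\,X_w\psi . \tag{3.2}
$$

Consider first the region $\{s\ge N\}$, with $N$ large.

- The first term equals $1$.
- The second term is nonnegative by (3.1), because $\chi(w)\ne0$ forces $\rho\le2e^{-N/2}\le\delta$.
- In the third term, $f\chi'(w)$ is bounded. Since $\psi=\frac32s-\log w$ and $X_ww=X_ss=0$,
$$
X_w\psi=\tfrac32X_ws=\tfrac32e^{s/2}X_\rho s=O(e^{-s/2}).
$$
The last estimate holds because $X_\rho s$ is smooth on all of $M$ and has degree $-1$.

So we can fix $N$ such that $Y\psi\ge\frac12$ on $\{s\ge N\}\cap\operatorname{Int}M$.

Near $\partial M$ we have $w<1$, so $Y=Z+X_f$ is outward along $\partial M$. By Lemma 4 with $D=\{s\le N\}$, there is $\delta'>0$ such that $Y\psi>0$ on $\{s\le N,\ 0<\rho<\delta'\}$. The remaining set $\{s\le N,\ \rho\ge\delta'\}$ is compact in $\operatorname{Int}M$. ∎

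### Step 4. The almost complex structure

We use the standard construction of a structure of contact type. Choose $c$ so that $Y\psi>0$ on $\{\psi>c-1\}$. On this set $\omega(X_\psi,Y)=Y\psi>0$, so $P=\operatorname{span}(X_\psi,Y)$ is a symplectic plane field. Set

$$
JX_\psi=Y,\qquad JY=-X_\psi,
$$

and choose any compatible structure on the symplectic complement $P^\omega$. By (F1), there is a compatible $J$ on $\operatorname{Int}M$ that agrees with this one near $\{\psi\ge c\}$. There, for every vector $v$,

$$
-d\psi(Jv)=-\omega(X_\psi,Jv)=\omega(JX_\psi,v)=\omega(Y,v)=\theta(v).
$$

Hence $-d(d\psi\circ J)=d\theta=\omega$. This proves part (2).

### Step 5. The boundary condition

Let $L$ be a cylindrical Lagrangian. It is the union of a compact set and the $Z$-rays issuing from a compact set in the end, and it misses $\partial M$. So $\rho$ has a positive lower bound on $L$, and therefore $L\cap\{w\le2\}$ is compact.

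Choose $c_L\ge c$ so that at all points of $L\cap\{\psi>c_L\}$ we have $w>2$ and $Z\in TL$. At these points $\theta=\lambda=\omega(Z,\cdot)$, which vanishes on $TL$.

Now let $u$ be $J$-holomorphic with boundary on $L$, and put $g=\psi\circ u$. Use a holomorphic coordinate $x+iy$ on $\Sigma$, with $\partial\Sigma=\{y=0\}$ near boundary points. Where $g>c_L$, the equation $u_y=Ju_x$ gives $u^*\theta=g_x\,dy-g_y\,dx$. Hence

$$
\Delta g=\omega(u_x,Ju_x)\ge0,\qquad g_y=-\theta(u_x)=0\ \text{ on }\partial\Sigma .
$$

By (F2), $g$ is constant near any local maximum with value above $c_L$. There $\omega(u_x,Ju_x)=0$, so $u$ is constant too. This proves part (3), and Theorem 1. ∎

The last argument is local on $\Sigma$. It therefore also applies to curves with boundary on several Lagrangians $L_0,\dots,L_k$, with threshold $\max_i c_{L_i}$.

## 4. The identity $-d\psi\circ J=\lambda$

### Proof of Theorem 2(a)

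The identity is equivalent to $d\psi=\lambda\circ J$. On $T^*[0,1]$, the form $\lambda=-p\,dq$ vanishes at every point of the zero section. So $\psi$ would be constant on a segment $\{p=0,\ 0<q<\epsilon\}$, and could not blow up as $q\to0$. ∎

In [Oh] the identity is obtained from Theorem 9.2, which asserts that $\lambda$ and $\lambda+dk$ differ by a diffeomorphism. This cannot hold in general, since adding even a compactly supported $dk$ can change the number of zeros.

### A linear algebra lemma

For part (b) we need a bundle version of a known fact: two positively intersecting symplectic planes are complex for a common tame structure (cf. [IS, §1.4]). We include a proof.

**Lemma 5.** *Let $e_1,\dots,e_4$ be vector fields on a symplectic manifold $U$, with $\omega(e_1,e_2)>0$ everywhere. Suppose that on a closed subset $E$,*

$$
\omega(e_3,e_4)>0,\qquad \omega^2(e_1,e_2,e_3,e_4)>0 .
$$

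*Then there is a tame almost complex structure $K$ on $U$ with $Ke_1=e_2$ that preserves $\operatorname{span}(e_3,e_4)$ over $E$.*

*Proof.* Give $P=\operatorname{span}(e_1,e_2)$ the complex structure taking $e_1$ to $e_2$, and the associated metric. Work first near $E$, where both inequalities hold. Let $\bar e_3,\bar e_4$ be the projections of $e_3,e_4$ to $P^\omega$. Since

$$
\tfrac12\omega^2(e_1,e_2,e_3,e_4)=\omega(e_1,e_2)\,\omega(\bar e_3,\bar e_4),
$$

we have $\omega(\bar e_3,\bar e_4)>0$. So $S=\operatorname{span}(\bar e_3,\bar e_4)$ is a symplectic plane, and $\operatorname{span}(e_3,e_4)$ is the graph of a map $T:S\to P$. Take determinants with respect to $\omega$. Then $\omega(e_3,e_4)=(1+\det T)\,\omega(\bar e_3,\bar e_4)$, so $\det T>-1$. Equivalently, $|\det T|<2+\det T$.

The semidefinite form $|T\cdot|^2$ on $S$ has area form $|\det T|\,\omega$. Adding a sufficiently small positive definite form gives a metric on $S$ with area form $\kappa\omega$, where $\kappa<2+\det T$. Let $K_S$ be its positive quarter turn. For the metric $\omega(\cdot,K_S\cdot)$ on $S$ we then have $\|T\|^2\le\kappa$.

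Split $T=T'+B$ into its complex linear and antilinear parts. For maps between Hermitian lines, $\|T\|=\|T'\|+\|B\|$ and $\det T=\|T'\|^2-\|B\|^2$. Therefore

$$
2\|B\|^2\le\|T\|^2-\det T\le\kappa-\det T<2 .
$$

By (F1), choose a compatible $K_0$ on $U$ with $K_0e_1=e_2$ that restricts to $K_S$ on $S$ over a neighbourhood of $E$. Extend $B$ by zero on $S^\omega$. Multiply it by a cutoff with values in $[0,1]$, equal to $1$ on $E$ and supported in that neighbourhood. Then $B^2=0$ and $BK_0=-K_0B$, so

$$
K=K_0(1-2B)
$$

satisfies $K^2=-1$ and $Ke_1=e_2$.

For the metric $\omega(\cdot,K_0\cdot)$, the map $B$ sends $S$ into the orthogonal plane $P$ and vanishes on $S^\perp$. Hence

$$
\omega(v,Kv)=|v|^2-2\langle v,Bv\rangle\ge(1-\|B\|)\,|v|^2,
$$

so $K$ is tame. Finally, over $E$ and for $v\in S$,

$$
K(v+Tv)=K_0v+K_0(T'-B)v=K_0v+TK_0v .
$$

So $K$ preserves the graph of $T$. ∎

### Proof of Theorem 2(b)

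Keep $I$, $\rho$ and $\psi$ from Steps 1 and 2. We replace the exact correction of Step 3 by a compactly supported one.

**Choice of $\theta$.** Put

$$
\sigma=s+\sum_j\log\frac{R_j+\epsilon}{1+\epsilon}.
$$

This function is smooth and proper on $M$. It satisfies $\sigma\le s$ everywhere and $Z\sigma=1$ on $\{s\ge0\}$. We have

$$
X_I\sigma=X_Is+\sum_j\frac{X_IR_j}{R_j+\epsilon}.
$$

Every term is bounded above independently of $\epsilon$, because $X_IR_j$ is bounded, and is negative where $R_j$ is small. On $H_j$, the $j$-th term tends uniformly to $-\infty$ as $\epsilon\to0$. Fix $\epsilon$ so that $X_I\sigma<0$ on $\partial M$.

Choose a compactly supported smooth $b:\mathbb R\to[0,\infty)$ so large on $I(\{s\le0\})$ that $Z+b(I)X_I$ is outward along $\partial M\cap\{s\le0\}$. For $N>0$, consider the compact set

$$
E=\{N\le\sigma\le N+1,\ I\in\operatorname{supp}b\}.
$$

On $E$ we have $I\,X_\sigma R_j=O(e^{-N})$, whereas $X_IR_j$ is at most a fixed negative constant on $H_j$. So we can fix $N$ such that $V=X_I-IX_\sigma$ is outward along $E\cap\partial M$.

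Take a smooth nonincreasing function $a$ equal to $1$ on $(-\infty,N]$ and to $0$ on $[N+1,\infty)$. Now set

$$
\theta=\lambda+a(\sigma)b(I)\,dI,\qquad Y=Z+a(\sigma)b(I)X_I .
$$

Then $\iota_Y\omega=\theta$, and $\theta=\lambda$ outside a compact subset of $M$. Moreover,

$$
d\theta=\omega+\eta\,dI\wedge d\sigma,\qquad \eta=-a'(\sigma)b(I)\ge0, \tag{4.1}
$$

and $\eta$ vanishes outside $E$.

**The hypotheses of Lemma 5.** Let $(e_1,e_2,e_3,e_4)=(X_\psi,Y,X_I,X_\sigma)$. The function $\omega(e_1,e_2)=Y\psi$ has the following properties.

- It equals $1$ on $\{\sigma\ge N+1\}$.
- It is at least $1$ on $\{s\ge0,\ 0<\rho\le\delta\}$, by (3.1).
- It is positive on $\{s\le0\}$ for small $\rho$, by Lemma 4.

So it is positive outside a compact subset of $\operatorname{Int}M$.

At points of $E$ with $\rho$ small, $\omega(e_3,e_4)=X_\sigma I=-X_I\sigma>0$. In the alternating form $\omega^2$ we may replace $Y$ by $Z$, since their difference is a multiple of $e_3$. This gives, on $E$,

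$$
\tfrac12\omega^2(e_1,e_2,e_3,e_4)=Z\psi\cdot X_\sigma I+Z\sigma\cdot X_I\psi-ZI\cdot X_\sigma\psi=X_\sigma I+V\psi .
$$

By Lemma 4, this too is positive for small $\rho$. Since $s$ is bounded on $E$, large $\psi$ forces small $\rho$ there. So Lemma 5 applies to $U=\{\psi>c'\}$ and $E\cap U$ for large $c'$. Let $K$ be the resulting structure.

**The structure $J'$.** Define $J'$ on $U$ by $\omega(v,J'v')=-\omega(Kv,v')$. Then $J'^2=-1$ and $\omega(v,J'v)=\omega(v,Kv)$, so $J'$ is a tame almost complex structure. For any function $g$ we have $-dg\circ J'=\omega(KX_g,\cdot)$. In particular,

$$
-d\psi\circ J'=\theta .
$$

Over $E\cap U$ we have $KX_I=\mu X_I+\nu X_\sigma$, where $\nu>0$ because $K$ is tame and $\omega(X_I,X_\sigma)>0$. Thus $-dI\circ J'=\mu\,dI+\nu\,d\sigma$, and so

$$
\nu\,(dI\wedge d\sigma)(v,J'v)=dI(v)^2+dI(J'v)^2\ge0 .
$$

By (4.1), $d\theta(v,J'v)\ge\omega(v,J'v)>0$ for all nonzero $v\in TU$. So $\psi$ is strictly plurisubharmonic on $U$.

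Finally, extend $J'$ from $\{\psi\ge c'+1\}$ to $\operatorname{Int}M$ by (F1). Then $-d\psi\circ J'=\lambda$ outside the compact subset $\{\psi\le c'+1\}\cup\{\sigma\le N+1\}$ of $M$. ∎
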